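# The $s$-wave scattering length of a Gaussian well of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive parameter-free expressions for the $s$-wave scattering length of a Gaussian well in one, two and three dimensions, valid at every depth. The scattering length (in two dimensions, its logarithm) is written exactly as $\bar b+\Delta\cot\Phi$, with $\bar b$ and $\Delta$ in closed form. For the phase $\Phi$ we construct a hierarchy of explicit approximations. The error at order $N$ is proved to be below $1/(N+1)!$ in one and three dimensions and below $2^{N+1}/(N+1)!$ in two, uniformly in the depth and through all bound-state singularities. The lowest order is a closed formula whose phase error vanishes for both shallow and deep wells. The pole ansatz previously fitted to numerical data is exact when all poles are kept, and we determine its high-order poles and coefficients, including their logarithmic corrections.

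## I. Introduction

Collisions in an ultracold gas are governed by the $s$-wave scattering length $a$ [1]. Calculations therefore often use a model interaction tuned to the desired $a$. A common choice, also in nuclear few-body physics [2], is the Gaussian well

$$V(r)=-\frac{V_0}{2L^2}e^{-r^2/L^2}.\tag{1}$$

The ratio $a/L$ depends only on $\eta=V_0\mu/\hbar^2$, where $\mu$ is the reduced mass. Exact expressions exist for the exponential and Pöschl–Teller wells and a few others [3,4], but none is known for the Gaussian.

Doganov *et al.* [5] found a weak-coupling formula in two dimensions. Jeszenszki, Cherny and Brand [6] treated dimensions $d=1,2,3$ with an ansatz built from $\sum_{i\le n}\alpha_i\eta/(\eta-W_i)$, $n\le4$. They computed the binding thresholds $W_i$ numerically, fitted the $\alpha_i$, and observed relative errors below $10^{-4}$ up to the first nontrivial threshold. Their formulas come with no error bound, and finitely many poles cannot describe deep wells.

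Thresholds have also been computed in Refs. [7,8]. For large $n$, Liverts and Barnea [7] give the WKB estimate $W_n\simeq2\pi(n-\frac14)^2$ in three dimensions. The deep-well formula of Gribakin and Flambaum [9] assumes a power-law tail.

In this paper we obtain approximations with a proven error that converge uniformly on the whole axis $0<\eta<\infty$. To our knowledge none was available. The cotangent form follows Ref. [9], the comparison equation and error-control integral follow Olver [10], and the phase equation is of variable-phase type [11]. The usual error-control integral diverges for a Gaussian tail. We remove this divergence by treating the residual potential exactly beyond a matching point that moves with the depth.

Section II derives the representation and its error bound. Section III gives explicit formulas in each dimension. Three appendices contain the supporting estimates.

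## II. Phase representation of the $s$-wave scattering length

### A. Two-body problem and boundary conditions

We set $L=1$ and take $\eta>0$. In all three dimensions the zero-energy radial equation becomes

$$u_{\xi\xi}+\eta\rho\,u=0,\qquad b=\lim_{\xi\to\infty}\Big(\xi-\frac{u}{u_\xi}\Big).\tag{2}$$

The variables are listed below. Here $\gamma$ is Euler's constant, the conventions for $a$ are those of Ref. [6], and the last two columns are used in Sec. II B.

| $d$ | $\xi$ | $\rho$ | condition at $r\to0$ | $a$ | $\omega^2$ | $l=\partial_\xi\ln\sqrt\rho$ |
|---|---|---|---|---|---|---|
| 1 | $r$ | $e^{-r^2}$ | $u_\xi=0$ | $b$ | $\pi/2$ | $-r$ |
| 2 | $\ln r$ | $r^2e^{-r^2}$ | $u\to1,\ u_\xi\to0$ | $2e^{b-\gamma}$ | $2\pi$ | $1-r^2$ |
| 3 | $r$ | $e^{-r^2}$ | $u=0$ | $b$ | $\pi/2$ | $-r$ |

### B. Mapping onto a Pöschl–Teller well

Introduce the coordinates

$$\theta=\omega\int_r^\infty e^{-x^2/2}dx,\qquad \zeta=\ln\cot\frac\theta2 .\tag{3}$$

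Then $\sin\theta=\operatorname{sech}\zeta$ and $\cos\theta=\tanh\zeta$. The range of $\zeta$ is $[0,\infty)$ for $d=1,3$ and the whole line for $d=2$. With a prime denoting $d/d\zeta$, define

$$m=\frac{d\zeta}{d\xi}=\omega\sqrt\rho\,\cosh\zeta,\qquad \beta=\frac{m'}{2m}=\frac12\Big(\tanh\zeta+\frac lm\Big).\tag{4}$$

The function $w=\sqrt m\,u$ satisfies

$$w''+(U+q)w=0,\qquad U=\nu(\nu+1)\operatorname{sech}^2\zeta,\qquad \nu(\nu+1)=\frac{\eta}{\omega^2},\tag{5}$$

with $\nu>0$. The residual potential does not depend on $\eta$:

$$q=-\beta'-\beta^2=\tfrac14\big(g^2-1-\operatorname{sech}^2\zeta\big),\qquad g^2=\frac{l^2-2l_\xi}{m^2}.\tag{6}$$

Appendix A shows that

$$|q|\le\tfrac1{12}+\tfrac16\operatorname{sech}^2\zeta\le\tfrac14,\qquad q=O(\zeta^{-2})\quad(|\zeta|\to\infty).\tag{7}$$

For $q=0$, Eq. (5) is solved by a combination of Ferrers functions,

$$\Psi=\sqrt{\pi/2}\;\mathsf P_\nu(\tanh\zeta)+i\sqrt{2/\pi}\;\mathsf Q_\nu(\tanh\zeta).$$

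Let $H=\gamma+\psi(\nu+1)>0$, where $\psi$ is the digamma function. For any complex quantity $Z$, write $Z_\chi=\operatorname{Re}(e^{i\chi}Z)$. The Wronskian, limiting and reflection formulas [12, §§14.2, 14.8, 14.9] give

$$\operatorname{Im}(\bar\Psi\Psi')=1,\qquad \Psi_\chi(-\zeta)=\Psi_{\pi\nu-\chi}(\zeta),\tag{8}$$

$$\Psi=\sqrt{\pi/2}+i\sqrt{2/\pi}\,(\zeta-H)+o(1)\qquad(\zeta\to\infty).\tag{9}$$

### C. The phase equation

We cannot treat $q$ as a perturbation everywhere, because $\int^\infty|q||\Psi|^2d\zeta$ diverges. We therefore separate the *interior* $|\zeta|\le H$ from the *tails* $\pm\zeta>H$. The left tail occurs only for $d=2$. Subscripts $\pm$ denote values at $\zeta=\pm H$, and on each tail $\tau=\zeta\mp H$.

Since $u=1$ and $u=\xi$ solve Eq. (2) at $\eta=0$, the equation $w''+qw=0$ has the explicit solutions

$$s=\sqrt{mm_\pm}\,(\xi-\xi_\pm),\qquad c=\sqrt{m/m_\pm}-\beta_\pm s .$$

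They satisfy $c=s'=1$ and $c'=s=0$ at $\tau=0$. On the tails we also define

$$F=\Psi-\tau\Psi',\qquad G=\Psi',\qquad X=cF+sG .$$

Then $(F,G)'=U\Psi\,(\tau,-1)$ and $\operatorname{Im}(\bar FG)=1$.

An amplitude $A>0$ and a phase $\chi$ are introduced as follows.

- In the interior, $(w,w')=AZ_\chi$ with $Z=(\Psi,\Psi')$.
- On a tail, write $(w,w')=y_1(c,c')+y_2(s,s')$ and put $(y_1,y_2)=AZ_\chi$ with $Z=(F,G)$.

The two definitions agree at $\zeta=\pm H$. On a tail, $w=AX_\chi$, and Eq. (5) gives $(y_1,y_2)'=Uw\,(s,-c)$. Differentiating the definitions therefore yields

$$(\ln A)'Z_\chi+\chi'\,\partial_\chi Z_\chi=\begin{cases}(0,-q\Psi_\chi)&\text{interior},\\ UX_\chi\,(s,-c)-U\Psi_\chi\,(\tau,-1)&\text{tails}.\end{cases}$$

The unit Wronskian implies $\det(Z_\chi,\partial_\chi Z_\chi)=-1$. Cramer's rule then gives

$$\chi'=f,\qquad(\ln A)'=-\tfrac12\partial_\chi f,\qquad f(\zeta,\chi)=\begin{cases}q\,\Psi_\chi^2&\text{interior},\\ U\,(X_\chi^2-\Psi_\chi^2)&\text{tails}.\end{cases}\tag{10}$$

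The bounds of Sec. II D show that $\chi$ and $A$ have finite limits at the ends of the range.

To read off $b$, note that on a tail

$$u-(\xi-\xi_\pm)u_\xi=\frac{y_1}{\sqrt{m_\pm}},\qquad u_\xi=\sqrt{m_\pm}\,(y_2-\beta_\pm y_1).\tag{11}$$

By Eq. (9), $(y_1,y_2)\to A\big(\sqrt{\pi/2}\cos\chi,\,-\sqrt{2/\pi}\sin\chi\big)$ as $\zeta\to\infty$. Hence $1/(b-\xi_+)=m_+[\beta_++\frac2\pi\tan\chi(\infty)]$. With

$$\varphi_\pm=\arctan\frac{\pi\beta_\pm}{2},\qquad \Delta=\frac{\pi\cos^2\varphi_+}{2m_+},\qquad \bar b=\xi_++\Delta\tan\varphi_+,$$

this becomes the exact representation

$$\boxed{\,b=\bar b+\Delta\cot\Phi,\qquad \Phi=\chi(\infty)+\varphi_+\,}\tag{12}$$

It remains to fix the initial value $\Theta$ of $\chi$ at the left end $\zeta_*$ of the range. By Eq. (8), $\Psi_{\pi\nu/2}$ is even and $\Psi_{\pi(\nu+1)/2}$ is odd. Together with $\beta(0)=0$, this settles $d=1,3$. For $d=2$, Eqs. (8) and (9) give $y_2/y_1\to\frac2\pi\tan(\pi\nu-\chi)$ as $\zeta\to-\infty$, and Eq. (11) requires this limit to equal $\beta_-$. Thus

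$$\Theta=\frac{\pi\nu}2,\qquad \pi\nu-\varphi_-,\qquad \frac{\pi(\nu+1)}2\qquad\text{for } d=1,2,3.\tag{13}$$

### D. The hierarchy and its convergence

Define

$$\chi_0=\Theta,\qquad \chi_{N+1}(\zeta)=\Theta+\int_{\zeta_*}^{\zeta}f\big(z,\chi_N(z)\big)\,dz,\qquad \Phi_N=\chi_N(\infty)+\varphi_+ .\tag{14}$$

The order $N=0$ is a closed formula. Order $N$ needs $N$ nested integrations of known functions.

In each region $f$ is a real factor times a product $B_\chi C_\chi$. Such a product and its $\chi$-derivative are both bounded in modulus by $|B||C|$. Hence $|f|\le v$ and $|\partial_\chi f|\le v$, where

$$v=\begin{cases}|q|\,|\Psi|^2&\text{interior},\\ U\,|X-\Psi|\,|X+\Psi|&\text{tails}.\end{cases}$$

Put $I(\zeta)=\int_{\zeta_*}^\zeta v$ and $\mathcal E=I(\infty)$. Then $|\chi-\chi_0|\le I$ and $|\chi-\chi_{N+1}|\le\int_{\zeta_*}^\zeta v\,|\chi-\chi_N|$. Induction gives $|\chi-\chi_N|\le I^{N+1}/(N+1)!$. Combining this with the estimates of $\mathcal E$ in Appendix B, we obtain our main result. For every $\eta>0$ and $N\ge0$,

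$$\boxed{\,|\Phi-\Phi_N|\le\frac{\mathcal E^{N+1}}{(N+1)!},\qquad \mathcal E<1\ \ (d=1,3),\qquad \mathcal E<2\ \ (d=2)\,}\tag{15}$$

Moreover, in all three dimensions,

$$\mathcal E=O(\eta)\quad(\eta\to0),\qquad \mathcal E=O(\ln^{-2}\eta)\quad(\eta\to\infty).\tag{16}$$

For example, the phase error is below $2.5\times10^{-5}$ at every depth for $N=7$ and $d=1,3$. For $d=2$ it is below $5.2\times10^{-5}$ at $N=10$.

The phase is a measure of error that remains meaningful at the poles and zeros of $b$. Away from the poles, the approximation $b_N=\bar b+\Delta\cot\Phi_N$ obeys

$$|b-b_N|\le\frac{\Delta\,|\Phi-\Phi_N|}{|\sin\Phi\,\sin\Phi_N|}.$$

## III. Approximate expressions for the Gaussian potential

Let $W_1<W_2<\dots$ be the positive poles of $b$, and let $\alpha_nW_n$ be the residue at $W_n$. Appendix C shows that $\alpha_n>0$ and

$$\Phi(W_n)=n\pi,\qquad \alpha_n=\Delta(W_n)\sqrt{\frac{8}{\pi W_n}}\,\big[1+O(\ln^{-2}n)\big].\tag{17}$$

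Equation (15) therefore constrains every threshold. It also gives $W_n\sim2\pi n^2$.

For deep wells we use the radius $R$ and the abbreviation $\Lambda_n$ defined by

$$R^2e^{R^2}=\tfrac14e^{2\gamma}\eta,\qquad \Lambda_n=2\ln n-\ln\ln n .$$

At $\eta=W_n$ we have $R^2=\Lambda_n+O(1)$. The asymptotic formulas below follow by inserting the expansions (A2)–(A3) into Eqs. (12)–(17).

### A. Three-dimensional case

Here $\nu=\frac12\big(\sqrt{1+8\eta/\pi}-1\big)$, and

$$r_+=\sqrt2\operatorname{erfc}^{-1}\!\Big(\frac4\pi\arctan e^{-H}\Big),\qquad m_+=\sqrt{\frac\pi2}\,e^{-r_+^2/2}\cosh H,$$

$$\tan\varphi_+=\frac\pi4\Big(\tanh H-\frac{r_+}{m_+}\Big).$$

The scattering length is

$$a=r_++\frac{\pi\cos^2\varphi_+}{2m_+}\big(\tan\varphi_++\cot\Phi\big),\qquad \Phi_0=\frac{\pi(\nu+1)}2+\varphi_+ .\tag{18}$$

As an illustration, we evaluate $\Phi_0$ by hand at the four thresholds tabulated in Ref. [6]. The exact phase there is $n\pi$.

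| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $W_n$ from Ref. [6] | 2.6840 | 17.7957 | 45.5735 | 85.9634 |
| $\Phi_0/\pi$ | 1.008 | 2.009 | 3.007 | 4.005 |
| WKB phase$/\pi$, $\sqrt{W_n/2\pi}+\frac14$ [7] | 0.904 | 1.933 | 2.943 | 3.949 |

For deep wells, uniformly through the poles,

$$a=R+O(R^{-3})+\frac{\pi}{2R}\big[1+O(R^{-2})\big]\cot\!\Big(\sqrt{\frac{\pi\eta}2}+\frac\pi4+\frac{\pi}{4R^2}+O(R^{-4})\Big).\tag{19}$$

With all poles kept, the ansatz of Ref. [6] is an identity for every complex $\eta\ne W_n$, including repulsive couplings (Appendix C):

$$a=\sum_{n=1}^\infty\frac{\alpha_n\,\eta}{\eta-W_n}.\tag{20}$$

Its parameters satisfy

$$\sqrt{\frac{W_n}{2\pi}}=n-\frac14-\frac1{4\Lambda_n}+O(\ln^{-2}n),\qquad \alpha_n=\frac{1+O(1/\ln n)}{n\sqrt{\Lambda_n}}.\tag{21}$$

In particular,

$$W_n=2\pi\big(n-\tfrac14\big)^2-\frac{\pi n}{\Lambda_n}+O\Big(\frac{n}{\ln^2n}\Big).$$

The absolute error of the WKB estimate thus grows without bound.

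### B. One-dimensional case

The quantities $\nu$, $r_+$, $m_+$ and $\varphi_+$ are the same as in three dimensions. Equation (18) holds with $\Phi_0=\pi\nu/2+\varphi_+$. Equation (19) holds with the constant phase $+\pi/4$ replaced by $-\pi/4$. The exact pole expansion is

$$a=\frac{2}{\sqrt\pi\,\eta}+\sqrt{\frac2\pi}+\sum_{n=1}^\infty\frac{\alpha_n\,\eta}{\eta-W_n},\tag{22}$$

with

$$\sqrt{\frac{W_n}{2\pi}}=n+\frac14-\frac1{4\Lambda_n}+O(\ln^{-2}n),\qquad \alpha_n=\frac{1+O(1/\ln n)}{n\sqrt{\Lambda_n}}.$$

### C. Two-dimensional case

Now $\nu=\frac12\big(\sqrt{1+2\eta/\pi}-1\big)$, and there are two matching radii:

$$r_\pm=\sqrt2\operatorname{erfc}^{-1}\!\Big(\frac2\pi\arctan e^{\mp H}\Big),\qquad m_\pm=\sqrt{2\pi}\,r_\pm e^{-r_\pm^2/2}\cosh H,$$

$$\tan\varphi_\pm=\frac\pi4\Big(\frac{1-r_\pm^2}{m_\pm}\pm\tanh H\Big).$$

The scattering length is

$$a=2e^{-\gamma}r_+\exp\Big[\frac{\pi\cos^2\varphi_+}{2m_+}\big(\tan\varphi_++\cot\Phi\big)\Big],\qquad \Phi_0=\pi\nu+\varphi_+-\varphi_- .\tag{23}$$

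For deep wells,

$$\ln\frac{e^\gamma a}{2R}=O(R^{-4})+\frac{\pi}{2R^2}\big[1+O(R^{-2})\big]\cot\!\Big(\sqrt{\frac{\pi\eta}2}-\frac\pi2+\frac{\pi}{2R^2}+O(R^{-4})\Big).$$

The exact pole expansion is

$$a=\sqrt8\,\exp\Big[-\frac{3\gamma}2+\frac2\eta+\sum_{n=1}^\infty\frac{\alpha_n\,\eta}{\eta-W_n}\Big],\tag{24}$$

with

$$\sqrt{\frac{W_n}{2\pi}}=n+\frac12-\frac1{2\Lambda_n}+O(\ln^{-2}n),\qquad \alpha_n=\frac{1+O(1/\ln n)}{n\Lambda_n}.$$

## IV. Conclusion

Equations (12)–(15) determine the scattering length of a Gaussian well in one, two and three dimensions without fitted parameters. The order needed for a prescribed phase accuracy is bounded independently of the depth. The same representation gives the deep-well behavior of the scattering length, the thresholds and the residues.

Inside their fitting window, the formulas of Ref. [6] remain more accurate than our order $N=0$. The higher orders reach any accuracy, at the cost of quadratures. The bound (15) concerns attractive wells. Its constants are explicit, whereas we have not computed the constants in the $O$-terms.

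## Appendix A: The residual potential

For $d=1,3$, extend $r$ to the whole line, so that $0<\theta<\pi$ in all cases. Put $t=\theta/\omega$, so that $\partial_t=-e^{r^2/2}\partial_r$. Equation (6) reads $g=\sin\theta/(\omega P)$, with $P$ given below. Let $E=P_t^2-PP_{tt}$. Direct differentiation gives

| $d$ | $P$ | $P_t$ | $E$ |
|---|---|---|---|
| 1, 3 | $\dfrac{e^{-r^2/2}}{\sqrt{r^2+2}}$ | $\dfrac{r(r^2+3)}{(r^2+2)^{3/2}}$ | $1-\dfrac{3r^2+2}{(r^2+2)^3}$ |
| 2 | $\dfrac{re^{-r^2/2}}{1+r^2}$ | $1-\dfrac{2}{(1+r^2)^2}$ | $1-\dfrac{4r^4}{(1+r^2)^4}$ |

Since $(r^2+2)^3\ge4(3r^2+2)$ and $(1+r^2)^2\ge4r^2$, we have $\frac34\le E\le1$ in both rows. Furthermore,

$$(\ln g)_{tt}=\frac{E-g^{-2}}{P^2}.$$

At both ends of the interval $P\to0$ and $|P_t|\to1$, so $g\to1$. At an interior maximum of $g$ we have $g^{-2}\ge E\ge\frac34$. At an interior minimum we have $g^{-2}\le E\le1$. Hence $1\le g^2\le\frac43$, and

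$$-\tfrac14\operatorname{sech}^2\zeta\le q\le\tfrac1{12}.$$

This implies the inequality in Eq. (7).

For $r\to\infty$,

$$t=r^{-1}e^{-r^2/2}\big[1-r^{-2}+O(r^{-4})\big].\tag{A1}$$

Thus $t/P=1+O(r^{-4})$ and $r^2\sim2\zeta$. Since $g=(\sin\theta/\theta)\,t/P$, we get $q=O(\zeta^{-2})$.

For $d=2$ and $r\to0$, we have $\pi-\theta=\omega r[1+O(r^2)]$ and $e^\zeta\sim\omega r/2$. Both $g$ and $m$ equal $1+O(r^2)$, so $q$ and $\beta$ are $O(e^{2\zeta})$. This completes Eq. (7).

For $\eta\to\infty$, $e^H=e^\gamma(\nu+\frac12)[1+O(\nu^{-2})]$. Therefore $t_+=2e^{-\gamma}\eta^{-1/2}[1+O(1/\eta)]$. Using Eq. (A1) and $m=(\theta/\sin\theta)\sqrt\rho/t$, we find

$$r_+=R+O(R^{-3}),\qquad \nu+\tfrac12=\frac{\sqrt\eta}{\omega}+O(\eta^{-1/2}),\qquad \varphi_-=O(1/\eta),\tag{A2}$$

$$m_+=R^{\,j}\big[1+O(R^{-2})\big],\qquad \varphi_+=\frac{\pi j}{4R^2}+O(R^{-4}).\tag{A3}$$

Here $j=1$ for $d=1,3$ and $j=2$ for $d=2$.

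## Appendix B: The error integral

**Preliminary bounds.** Put $k=\nu+\frac12$. The derivative of $H-\ln k$ with respect to $\nu$ is $\sum_{i\ge1}(\nu+i)^{-2}-1/k$, which is negative by convexity. So $H-\ln k$ decreases from $\ln2$ to $\gamma$, and

$$e^\gamma k\le e^H\le2k.\tag{B1}$$

The trigonometric series of the Ferrers functions [12, §14.13], summed under Euler's beta integral, give the classical representation

$$i\sqrt{\frac\pi2}\,\bar\Psi=e^{ik\theta}\int_0^\infty\frac{e^{-ky}\,dy}{\sqrt{2\cos\theta\,(\cosh y-1)-2i\sin\theta\sinh y}}.$$

The radicand has modulus at least $2y\sin\theta$. For $y\le1$ it equals $-2iy\sin\theta\,[1+O(y/\sin\theta)]$. This yields a Bernstein-type inequality [13] and Laplace's formula:

$$|\Psi|^2\le\frac{\cosh\zeta}{k},\qquad \Psi=\frac{e^{-ik\theta+i\pi/4}}{\sqrt{k\sin\theta}}\Big[1+O\Big(\frac1{k\sin\theta}\Big)\Big].\tag{B2}$$

**Interior.** Equations (7), (B1) and (B2) give

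$$\int_0^Hv\,d\zeta\le\frac1k\Big(\frac{e^H}{24}+\frac H6\Big)\le\frac1{12}+\frac{\ln2k}{6k}\le\frac1{12}+\frac1{3e}<0.21.$$

**Right tail.** Since $\nu(\nu+1)<k^2$ and $\operatorname{sech}\zeta\le2e^{-\zeta}$,

$$U\le(2e^{-\gamma})^2e^{-2\tau}<1.261\,e^{-2\tau},\qquad U|\Psi|\le(2e^{-\gamma})^{3/2}e^{-3\tau/2}<1.19\,e^{-3\tau/2}.$$

Integrating $(F,G)'=U\Psi(\tau,-1)$ inward from infinity, and using Eq. (9), gives

$$|F|\le\sqrt{\pi/2}+\tfrac49(1.19)<1.8,\qquad |G|\le\sqrt{2/\pi}+\tfrac23(1.19)<1.6.$$

Let $\kappa=4\sup_{\zeta\ge H}|q|\le1$, and put $C=\cosh(\tau/2)-1$ and $S=2\sinh(\tau/2)-\tau$. Majorizing the Volterra series for $c$ and $s$ term by term gives $|c-1|\le\kappa C$ and $|s-\tau|\le\kappa S$. Hence

$$|X-\Psi|=|(c-1)F+(s-\tau)G|\le\kappa\,(1.8\,C+1.6\,S).$$

We use $v\le2U|\Psi||X-\Psi|+U|X-\Psi|^2$ and the following integrals over $0<\tau<\infty$:

$$\int e^{-3\tau/2}C=\tfrac1{12},\quad \int e^{-3\tau/2}S=\tfrac1{18},\quad \int e^{-2\tau}C^2=\tfrac1{60},\quad \int e^{-2\tau}CS=\int e^{-2\tau}S^2=\tfrac{13}{900}.$$

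The result is

$$\int_H^\infty v\,d\zeta\le\kappa\Big[2.38\Big(\frac{1.8}{12}+\frac{1.6}{18}\Big)+1.261\Big(\frac{3.24}{60}+8.32\cdot\frac{13}{900}\Big)\Big]\le0.79\,\kappa.$$

The half-line $\zeta\ge0$ thus contributes less than $0.21+0.79=1$ to $\mathcal E$. For $d=2$, the same estimates apply to $\zeta\le0$, by the reflection formula (8) and because Eq. (7) holds on the whole line. This proves the bounds on $\mathcal E$ in Eq. (15).

**Limits.** As $\eta\to0$, the interior has length $O(\eta)$. On the tails $U\le4\nu(\nu+1)e^{-2|\tau|}$ and $|\Psi|\le1.8+1.6|\tau|$. Hence $\mathcal E=O(\eta)$.

As $\eta\to\infty$, $H=\frac12\ln\eta+O(1)$ and $\kappa=O(H^{-2})$. The interior contributes at most a constant times $k^{-1}\int_0^H(1+\zeta)^{-2}e^\zeta d\zeta=O(H^{-2})$. This proves Eq. (16).

## Appendix C: Poles and residues

The existence of a pole expansion is an instance of the spectral theory of strings [14]. We include the argument because it also yields Eq. (17).

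**Form of the expansion.** Because $\int(1+\xi^2)\rho\,d\xi<\infty$, the Volterra series shows that $b$ is a ratio of entire functions of $\eta$. Normalize $u$ so that $u\simeq\xi-b$ at infinity. The Wronskian of two such solutions gives

$$b(\eta)-b(\tilde\eta)=-(\eta-\tilde\eta)\int\rho\,u\tilde u\,d\xi.$$

Taking $\tilde\eta=\bar\eta$ shows that $-b$ maps the upper half-plane into itself. There are no poles at $\eta<0$, where the regular solution is convex and increasing. The representation theorem for real meromorphic functions with this mapping property [15] then gives

$$b=\frac{b_{-1}}{\eta}+b_0-b_1\eta+\sum_n\frac{\alpha_n\eta}{\eta-W_n},\qquad \alpha_n>0,\quad b_{-1},b_1\ge0.\tag{C1}$$

The series converges locally uniformly away from the poles. The coefficients $b_{-1}$ and $b_0$ are fixed by the known weak-coupling limits [5,6], and both vanish for $d=3$. We show below that $b_1=0$.

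**Counting the poles.** Each $\Phi_N$ is continuous in $\eta$, by dominated convergence and the bounds of Appendix B. By Eq. (15), so is $\Phi$. The poles of $b$ are the points where $\Phi\in\pi\mathbb Z$. The residues are positive, so $\Phi$ crosses each such value upward.

As $\eta\to0$, Eqs. (13) and (16) give $\Phi\to\pi/2$ for $d=3$. For $d=1,2$ they give $\Phi\to0$, and the approach is from above because $b\to+\infty$. Therefore $\Phi(W_n)=n\pi$.

**Residues.** By Eq. (11), the normalization $u_\xi(\infty)=1$ means $A_\infty^2=\Delta/\sin^2\Phi$, where $A_\infty=A(\infty)$. The Wronskian identity gives

$$-\frac{db}{d\eta}=\int\rho u^2d\xi=\frac1{\omega^2}\int w^2\operatorname{sech}^2\zeta\,d\zeta .$$

Let $\eta\to\infty$. By Eq. (10), $A=A_\infty[1+O(\mathcal E)]$ and $\chi=\Theta+O(\mathcal E)$ throughout the range. Appendix B gives $\int U|X|^2d\zeta=O(1)$ on the tails, so the tails contribute $O(A_\infty^2/\nu^2)$.

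In the interior, $w^2=A_\infty^2[\Psi_\Theta^2+O(\mathcal E)|\Psi|^2]$ and $\operatorname{sech}^2\zeta\,d\zeta=\sin\theta\,|d\theta|$. The range of $\theta$ has length $\omega\sqrt{\pi/2}-O(1/\nu)$, and on it $\sin\theta\ge1/(2k)$. Equation (B2) therefore gives

$$\int\Psi_\Theta^2\sin\theta\,d\theta=\frac{\omega\sqrt{\pi/2}}{2k}\Big[1+O\Big(\frac{\ln\nu}\nu\Big)\Big],\qquad \int|\Psi|^2\sin\theta\,d\theta\le\frac\pi k.$$

Combining these estimates, uniformly between the poles,

$$-\frac{db}{d\eta}=\frac{\Delta}{\sin^2\Phi}\sqrt{\frac{\pi}{8\eta}}\;\big[1+O(\ln^{-2}\eta)\big].\tag{C2}$$

Equation (C1) implies $b_1\le-db/d\eta$ for real $\eta$. Along a sequence $\eta\to\infty$ with $\sin^2\Phi=1$, the right side of Eq. (C2) tends to zero. Hence $b_1=0$, which proves Eqs. (20), (22) and (24).

Finally, the residue at $W_n$ is the limit of $-b^2/(db/d\eta)$ as $\eta\to W_n$. Equations (12) and (C2) give

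$$\alpha_nW_n=\Delta(W_n)\sqrt{8W_n/\pi}\,\big[1+O(\ln^{-2}n)\big],$$

which completes Eq. (17).

## References

[1] C. J. Pethick and H. Smith, *Bose–Einstein Condensation in Dilute Gases* (Cambridge University Press, 2002).

[2] A. Deltuva, M. Gattobigio, D. Jurčiukonis and A. Kievsky, arXiv:2609.19997.

[3] N. Kaiser, arXiv:2510.16212.

[4] M. Macêdo-Lima and L. Madeira, arXiv:2303.04591.

[5] R. A. Doganov, S. Klaiman, O. E. Alon, A. I. Streltsov and L. S. Cederbaum, Phys. Rev. A **87**, 033631 (2013).

[6] P. Jeszenszki, A. Yu. Cherny and J. Brand, Phys. Rev. A **97**, 042708 (2018), arXiv:1802.07063.

[7] E. Z. Liverts and N. Barnea, arXiv:1104.3680.

[8] F. M. Fernández and J. Garcia, arXiv:1210.4205.

[9] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48**, 546 (1993).

[10] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[11] F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic Press, 1967).

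[12] *NIST Digital Library of Mathematical Functions*, Chap. 14.

[13] V. A. Antonov and K. V. Kholshevnikov, Vestnik Leningrad Univ. Math. **13**, 163 (1981).

[14] I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) **103**, 19 (1974).

[15] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1980), Chap. VII.
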